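\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\sign}{sign}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Eulerian and Lagrangian convergence for the 2CH system]
{A short proof of the equivalence of Eulerian and Lagrangian convergence
for the two-component Camassa--Holm system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Conservative solutions of the two-component Camassa--Holm system are
constructed in Lagrangian variables and then translated back to Eulerian
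ones. Grasmair, Grunert, and Holden found a mode of convergence for the
Eulerian variables that is equivalent to norm convergence of the Lagrangian
variables. We give a short proof of their theorem. It rests on the fact that
the Lagrangian derivatives, taken together as one vector, have squared $L^2$
norm equal to the mass of the energy measure. The proof also shows that the
two nonlinear conditions in their criterion follow from the others. As a
result, their approximation of conservative Camassa--Holm solutions by smooth
solutions of the system becomes a direct corollary.
\end{abstract}

\maketitle

\section{Introduction}

Solutions of the Camassa--Holm (CH) equation \cite{CH} can break in finite
time \cite{CE}: the slope becomes unbounded, and energy may concentrate on a
null set. Along characteristics the equation is an ordinary differential
equation in a Banach space, and its solutions pass through such times
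unharmed. Stability is therefore proved in Lagrangian variables, and one
would like to know what it says about the original, Eulerian, unknowns.

We consider this question for the two-component Camassa--Holm (2CH) system
\cite{OR,CI},
\begin{equation}\label{eq:2CH}
 u_t+uu_x+P_x=0,\qquad \rho_t+(u\rho)_x=0,\qquad
 P-P_{xx}=u^2+\tfrac12u_x^2+\tfrac12\rho^2,
\end{equation}
which reduces to the CH equation for $\rho=0$. Global conservative solutions
were constructed in \cite{BC,HR} for the equation and in \cite{GHR} for the
system. An Eulerian state is a triple $(u,\rho,\mu)$, where $\rho=k+\bar\rho$
with $k\in\R$ and $\bar\rho\in L^2$, and $\mu$ is a finite measure whose
absolutely continuous part is $(u_x^2+\bar\rho^2)\,dx$. Partial comparisons
between the Eulerian and Lagrangian topologies are found in
\cite[Sect.~5]{HR} and \cite[Sect.~6]{GHR}. Related work includes the
continuity of the flow for decaying data, obtained by spectral methods in
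\cite{Eck}, and the passage from Eulerian to Lagrangian convergence for a
discretization of the Hunter--Saxton equation in \cite{CGNS}.

The full answer is due to Grasmair, Grunert, and Holden
\cite[Thms.~4.3 and 5.1]{GGH}, who showed that Lagrangian convergence is
equivalent to a list of Eulerian conditions. Two of these require the
convergence of
\begin{equation}\label{eq:nonlinear}
 \int_\R\frac{u_x^2}{1+u_x^2+\bar\rho^2}\,dx
 \qquad\text{and}\qquad
 \int_\R\frac{\bar\rho^2}{1+u_x^2+\bar\rho^2}\,dx .
\end{equation}
They also approximated arbitrary CH data by smooth 2CH data with positive
density, and proved Lagrangian convergence of this sequence
\cite[Thm.~3.4]{GGH}. That proof is the longest part of their paper. It does
not go through the general criterion. Instead it uses an auxiliary relabeled
sequence and a case-by-case study of the pointwise limits of its derivatives.

Our purpose is to derive all of these results from one observation. In the
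notation of Section~\ref{sec:coord}, the vector $W=(h,U_\xi,\bar r)$ of
normalized Lagrangian variables satisfies
\begin{equation*}
 \abs{W}^2=h,\qquad\text{and hence}\qquad \norm{W}_{L^2}^2=\mu(\R).
\end{equation*}
If the total masses converge, weak convergence of $W$ is therefore strong.
The quantities \eqref{eq:nonlinear} are the squared norms of two components
of $W$, so their convergence turns from a hypothesis into a conclusion. The
hypotheses that remain are easy to check for mollified data.

The ingredients are not new. Both the pointwise identity and the Radon--Riesz
theorem occur in the proof of \cite[Thm.~5.1]{GGH}. There the theorem is
applied to one component at a time, which is why \eqref{eq:nonlinear} has to
be assumed to converge. The identity says that $W$ lies on a sphere; for
$\rho=0$ this is the circle described by the angle $2\arctan u_x$ of Bressan
and Constantin \cite{BC}. That a strictly convex constraint improves weak
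convergence is a classical principle, see Reshetnyak \cite{Res} and Visintin
\cite{Vis}, and it is familiar for arclength parametrizations of curves, see,
e.g., \cite{Rec}. Our contribution is to apply it to $W$ as a whole. We are
not aware of an earlier proof that the conditions on \eqref{eq:nonlinear} are
redundant.

The paper is arranged as follows. Section~\ref{sec:coord} introduces the
coordinates and proves the identities that we need. Section~\ref{sec:LE} goes
from Lagrangian to Eulerian convergence. Section~\ref{sec:EL} goes back, and
contains the main result, Theorem~\ref{thm:main}. Mollified data are treated
in Section~\ref{sec:approx}, and solutions at positive times in
Section~\ref{sec:time}. The proofs of the equivalence and of the convergence
of mollified data use only textbook real analysis. From \cite{GHR} we quote
that the map back to Eulerian coordinates is well defined and, in
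Section~\ref{sec:time} only, the well-posedness and regularity of the flow.
No result of \cite{GGH} is used.

\section{Eulerian and Lagrangian coordinates}\label{sec:coord}

In this section we recall the setting of \cite{GHR,GGH} and compute the norms
of the Lagrangian variables in Eulerian terms. All function spaces are taken
over $\R$, elements of $H^1$ are identified with their continuous
representatives, and $\rightharpoonup$ denotes weak convergence in $L^2$.

\begin{definition}[Eulerian coordinates]
A triple $(u,\rho,\mu)$ belongs to $\D$ if $u\in H^1$, $\rho=k+\bar\rho$ with
$k\in\R$ and $\bar\rho\in L^2$, and $\mu$ is a finite nonnegative Borel
measure with absolutely continuous part $e\,dx$, where
\begin{equation*}
 e=u_x^2+\bar\rho^2 .
\end{equation*}
We set $F(x)=\mu((-\infty,x])$.
\end{definition}

Let $E$ be the Banach space of tuples $X=(\zeta,U,h,\bar r,k)$ with finite
norm
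\begin{equation*}
 \norm{X}_E=\norm{\zeta}_{L^\infty}+\norm{\zeta_\xi}_{L^2}+\norm{U}_{H^1}
 +\norm{h}_{L^2}+\norm{\bar r}_{L^2}+\abs{k}.
\end{equation*}
We put $y=\id+\zeta$ and $r=\bar r+ky_\xi$, and also write $X=(y,U,h,r)$. The
relabeling group $G$ consists of the homeomorphisms $g$ of $\R$ for which
$g-\id$ and $g^{-1}-\id$ lie in $W^{1,\infty}$ and $g_\xi-1\in L^2$.

\begin{definition}[Lagrangian coordinates]
An element $X\in E$ belongs to $\F$ if $\zeta,U\in W^{1,\infty}$ and
$h,r\in L^\infty$, if
\begin{equation}\label{eq:constraint}
 y_\xi\ge0,\qquad h\ge0,\qquad y_\xi+h>0,\qquad y_\xi h=U_\xi^2+\bar r^2
\end{equation}
almost everywhere, and if $y+H\in G$, where
$H(\xi)=\int_{-\infty}^\xi h\,d\eta$. It belongs to $\F_0$ if, in addition,
$y+H=\id$.
\end{definition}

Here $H$ is finite, because the last relation in \eqref{eq:constraint} can be
written as
\begin{equation}\label{eq:hL1}
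 h=U_\xi^2+\bar r^2-\zeta_\xi h .
\end{equation}

We say that $X\in\F$ \emph{represents} $(u,\rho,\mu)\in\D$ if the two
constants $k$ agree and
\begin{equation}\label{eq:rep}
 U=u\circ y,\qquad \mu=y_\#(h\,d\xi),\qquad
 \bar\rho\,dx=y_\#(\bar r\,d\xi),
\end{equation}
where $y_\#$ is the push-forward. Each $X\in\F_0$ represents exactly one
element of $\D$, denoted by $M(X)$, see \cite[Thm.~4.10]{GHR}. The same then
holds for each $X\in\F$. Indeed, \eqref{eq:rep} is invariant under the
relabeling
$X\circ g=(y\circ g,U\circ g,(h\circ g)g_\xi,(r\circ g)g_\xi)$ with $g\in G$,
and $X\circ(y+H)^{-1}\in\F_0$.

We shall often substitute $x=y(\xi)$, where $y$ is a nondecreasing Lipschitz
map of $\R$ onto $\R$. The measures $y_\#(y_\xi\,d\xi)$ and $dx$ agree on
compact intervals, so they are equal. Consequently,
\begin{equation}\label{eq:subst}
 \int_a^b(f\circ y)\,y_\xi\,d\xi=\int_{y(a)}^{y(b)}f\,dx,
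 \qquad -\infty\le a<b\le\infty,
\end{equation}
for Borel functions $f$ that are nonnegative or integrable over
$(y(a),y(b))$. In particular, $y_\xi=0$ almost everywhere on the preimage of
a null set, and $(u\circ y)_\xi=(u_x\circ y)y_\xi$ for $u\in H^1$.

The mapping $L$ in the next lemma is that of \cite[Thm.~4.9]{GHR}. We include
the proof of its properties, since the whole argument depends on them.

\begin{lemma}\label{lem:L}
For $(u,\rho,\mu)\in\D$, define $X=L(u,\rho,\mu)$ by keeping $k$ and setting
\begin{gather*}
 y(\xi)=\sup\{x\mid x+\mu((-\infty,x))<\xi\},\\
 U=u\circ y,\qquad h=1-y_\xi,\qquad \bar r=(\bar\rho\circ y)y_\xi .
\end{gather*}
Then $X$ belongs to $\F_0$ and represents $(u,\rho,\mu)$. The vector
$W=(h,U_\xi,\bar r)$ satisfies
\begin{equation}\label{eq:sphere}
 \abs{W}^2=h\quad\text{almost everywhere},
\end{equation}
and we have
\begin{align}
 \norm{W}_{L^2}^2&=\mu(\R), &
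 \norm{U}_{L^2}^2&=\norm{u}_{L^2}^2+\int_\R u^2\,d\mu,\label{eq:norms}\\
 \norm{U_\xi}_{L^2}^2&=\int_\R\frac{u_x^2}{1+e}\,dx, &
 \norm{\bar r}_{L^2}^2&=\int_\R\frac{\bar\rho^2}{1+e}\,dx.\label{eq:parts}
\end{align}
\end{lemma}

\begin{proof}
Let $\Phi(x)=x+F(x)$.

\step{Step 1. The function $y$ inverts $\Phi$.}
Since $\Phi$ is strictly increasing and right-continuous, the definition of
$y$ means that
\begin{equation}\label{eq:inverse}
 y(\xi)\le x\quad\Longleftrightarrow\quad \xi\le\Phi(x).
\end{equation}
Thus $y$ is nondecreasing, $y\circ\Phi=\id$, and
\begin{equation}\label{eq:squeeze}
 \Phi(y(\xi)-)\le\xi\le\Phi(y(\xi)).
\end{equation}
If $y(\xi)<y(\eta)$, then
$\eta-\xi\ge\Phi(y(\eta)-)-\Phi(y(\xi))\ge y(\eta)-y(\xi)$. So $y$ is
Lipschitz, and $0\le h\le1$. By \eqref{eq:squeeze}, the function $\xi-y(\xi)$
is bounded and tends to zero at $-\infty$, whence $y+H=\id$. By
\eqref{eq:inverse}, the preimage of $(a,b]$ under $y$ is $(\Phi(a),\Phi(b)]$,
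so that
\begin{equation}\label{eq:push}
 y_\#(d\xi)=dx+\mu .
\end{equation}
Together with \eqref{eq:subst}, this gives \eqref{eq:rep}.

\step{Step 2. The identities.}
By Lebesgue's differentiation theorem, $\Phi'=1+e$ outside a null set $N$.
Almost every $\xi$ with $y_\xi(\xi)>0$ has $x=y(\xi)\notin N$. For such $\xi$
we have $\Phi(x)=\xi$ by \eqref{eq:squeeze}, and differentiating
$y\circ\Phi=\id$ at $x$ yields $y_\xi(\xi)(1+e(x))=1$. Hence
\begin{equation*}
 y_\xi=(1+e\circ y)\,y_\xi^2\quad\text{almost everywhere}.
\end{equation*}
Since $U_\xi=(u_x\circ y)y_\xi$ and $\bar r=(\bar\rho\circ y)y_\xi$, we obtain
\eqref{eq:parts} from \eqref{eq:subst}, and also
\begin{equation*}
 U_\xi^2+\bar r^2=(e\circ y)\,y_\xi^2=y_\xi-y_\xi^2=y_\xi h=h-h^2 .
\end{equation*}
This proves \eqref{eq:constraint} and \eqref{eq:sphere}. The two formulas
\eqref{eq:norms} now follow from $\int h\,d\xi=\mu(\R)$ and \eqref{eq:push},
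respectively. Finally, $U\in L^2$, $W\in L^2\cap L^\infty$, and
$\zeta_\xi=-h$, so $X\in\F_0$.
\end{proof}

\section{Lagrangian convergence gives Eulerian convergence}\label{sec:LE}

We now recall the Eulerian mode of convergence of \cite[Def.~4.2]{GGH}. Its
conditions are sorted into two groups, and in this section we derive the
first group from convergence in $E$.

\begin{definition}\label{def:conv}
Let $(u_n,\rho_n,\mu_n)$ and $(u,\rho,\mu)$ belong to $\D$. We say that
$(u_n,\rho_n,\mu_n)\to(u,\rho,\mu)$ in $\D$ if
\begin{subequations}\label{eq:A}
\begin{gather}
 u_n\to u\ \text{ in }L^2,\label{eq:Au}\\
 \bar\rho_n\rightharpoonup\bar\rho,\qquad k_n\to k,\label{eq:Arho}\\
 F_n(x)\to F(x)\ \text{ at all continuity points of }F,\qquad
 \mu_n(\R)\to\mu(\R),\label{eq:Amu}
\end{gather}
\end{subequations}
and
\begin{subequations}\label{eq:B}
\begin{gather}
 u_n\to u\ \text{ in }L^\infty,\qquad u_{n,x}\rightharpoonup u_x,
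 \label{eq:Bu}\\
 \int_\R\frac{u_{n,x}^2}{1+e_n}\,dx\to\int_\R\frac{u_x^2}{1+e}\,dx,\qquad
 \int_\R\frac{\bar\rho_n^2}{1+e_n}\,dx\to\int_\R\frac{\bar\rho^2}{1+e}\,dx.
 \label{eq:Bint}
\end{gather}
\end{subequations}
\end{definition}

Three standard facts will be used. First, \eqref{eq:Amu} holds if and only if
$\int\psi\,d\mu_n\to\int\psi\,d\mu$ for all bounded continuous $\psi$; if
$\mu_n(\R)\to\mu(\R)$, it is enough to test with $\psi\in C_c$
\cite{Bil}. Second, a bounded sequence in $L^2$ that converges almost
everywhere converges weakly to the same limit. Third, in a Hilbert space,
weak convergence and convergence of the norms imply strong convergence. This
is the Radon--Riesz theorem, and it follows by expanding $\norm{f_n-f}^2$.

\begin{remark}\label{rem:Bu}
The conditions \eqref{eq:A} imply \eqref{eq:Bu}. Indeed,
$\norm{u_{n,x}}_{L^2}^2\le\mu_n(\R)$ is bounded, so \eqref{eq:Au} gives
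$u_{n,x}\rightharpoonup u_x$ and
$\norm{u_n-u}_{L^\infty}^2\le\norm{u_n-u}_{L^2}\norm{u_{n,x}-u_x}_{L^2}\to0$.
\end{remark}

\begin{theorem}\label{thm:LE}
Let $X_n,X\in\F$ represent $(u_n,\rho_n,\mu_n),(u,\rho,\mu)\in\D$,
respectively. If $X_n\to X$ in $E$, then \eqref{eq:A} holds.
\end{theorem}

\begin{proof}
The convergence $k_n\to k$ is part of the hypothesis.

\step{Step 1. Convergence of the measures.}
By \eqref{eq:hL1}, $h_n\to h$ in $L^1$. Since $y_n-y\to0$ uniformly,
dominated convergence gives, for bounded continuous $\psi$,
\begin{equation*}
 \int_\R\psi\,d\mu_n=\int_\R\psi(y_n)h_n\,d\xi
 \to\int_\R\psi(y)h\,d\xi=\int_\R\psi\,d\mu .
\end{equation*}
This is \eqref{eq:Amu}. In particular,
$\norm{\bar\rho_n}_{L^2}^2\le\mu_n(\R)$ is bounded.

\step{Step 2. Convergence of $\bar\rho_n$ and $u_n$.}
Let $\psi\in C_c$. The functions $\psi(y_n)$ converge uniformly to $\psi(y)$
and vanish outside a fixed bounded set, so they converge in $L^2$. Moreover,
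$U_ny_{n,\xi}=U_n+U_n\zeta_{n,\xi}\to Uy_\xi$ in $L^2$, because $U_n\to U$ in
$L^2\cap L^\infty$. By \eqref{eq:rep} and \eqref{eq:subst},
\begin{align*}
 \int_\R\psi\bar\rho_n\,dx&=\int_\R\psi(y_n)\,\bar r_n\,d\xi
   \to\int_\R\psi\bar\rho\,dx,\\
 \int_\R\psi u_n\,dx&=\int_\R\psi(y_n)\,U_ny_{n,\xi}\,d\xi
   \to\int_\R\psi u\,dx,\\
 \int_\R u_n^2\,dx&=\int_\R U_n\,U_ny_{n,\xi}\,d\xi\to\int_\R u^2\,dx .
\end{align*}
As $C_c$ is dense in $L^2$, the first line gives \eqref{eq:Arho}. The other
two give \eqref{eq:Au} by the Radon--Riesz theorem.
\end{proof}

\section{Eulerian convergence gives Lagrangian convergence}\label{sec:EL}

We turn to the converse, for which the first group of conditions is again all
that matters. The equivalence theorem follows at the end of the section.

\begin{theorem}\label{thm:EL}
Let $(u_n,\rho_n,\mu_n),(u,\rho,\mu)\in\D$ satisfy \eqref{eq:A}. Then
$X_n=L(u_n,\rho_n,\mu_n)$ converges to $X=L(u,\rho,\mu)$ in $E$.
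\end{theorem}

\begin{proof}
By Remark~\ref{rem:Bu}, $u_n\to u$ uniformly. We apply the Radon--Riesz
theorem to $(U_n,W_n)\in L^2(\R;\R^4)$, where $W_n=(h_n,U_{n,\xi},\bar r_n)$.

\step{Step 1. Pointwise convergence of $y_n$ and $U_n$.}
Fix $\xi$, and let $a<y(\xi)<b$ be continuity points of $F$. By
\eqref{eq:inverse} and the strict monotonicity of $x+F(x)$,
\begin{equation*}
 a+F(a)<\xi<b+F(b).
\end{equation*}
For large $n$ the same inequalities hold with $F_n$ in place of $F$, and then
$a<y_n(\xi)\le b$ by \eqref{eq:inverse}. Continuity points are dense, so
$y_n(\xi)\to y(\xi)$. It follows that
$U_n(\xi)=u_n(y_n(\xi))\to U(\xi)$.

\step{Step 2. Convergence of the norms.}
The functions $u_n^2$ converge uniformly to the bounded continuous function
$u^2$. Hence \eqref{eq:norms}, \eqref{eq:Au}, and \eqref{eq:Amu} give
\begin{equation*}
 \norm{(U_n,W_n)}_{L^2}^2=\norm{u_n}_{L^2}^2+\int_\R(1+u_n^2)\,d\mu_n
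 \to\norm{u}_{L^2}^2+\int_\R(1+u^2)\,d\mu=\norm{(U,W)}_{L^2}^2 .
\end{equation*}

\step{Step 3. Weak convergence.}
By Steps 1 and 2, $U_n\rightharpoonup U$. For real numbers $a<b$,
\eqref{eq:subst} yields
\begin{equation*}
 \int_a^bW_n\,d\xi=\Bigl(b-a-y_n(b)+y_n(a),\ U_n(b)-U_n(a),\
 \int_{y_n(a)}^{y_n(b)}\bar\rho_n\,dx\Bigr).
\end{equation*}
This tends to $\int_a^bW\,d\xi$. For the first two entries, use Step 1. For
the third, note that $\bar\rho_n\rightharpoonup\bar\rho$, while the indicator
function of $(y_n(a),y_n(b))$ converges in $L^2$ to that of $(y(a),y(b))$.
Since $W_n$ is bounded in $L^2$ and step functions are dense,
$W_n\rightharpoonup W$.

\step{Step 4. Convergence in $E$.}
By Steps 2 and 3, $(U_n,W_n)\to(U,W)$ strongly in $L^2$. Thus $U_n\to U$ in
$H^1$, and $h_n$, $\bar r_n$, and $\zeta_{n,\xi}=-h_n$ converge in $L^2$ to
$h$, $\bar r$, and $\zeta_\xi$. As $\zeta_n=-H_n$ and $\zeta=-H$, the
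identity \eqref{eq:sphere} gives
\begin{equation*}
 \norm{\zeta_n-\zeta}_{L^\infty}\le\norm{h_n-h}_{L^1}
 \le\norm{W_n+W}_{L^2}\norm{W_n-W}_{L^2}\to0 .
\end{equation*}
Finally, $k_n\to k$ by assumption.
\end{proof}

The next theorem contains \cite[Thms.~4.3 and 5.1]{GGH}.

\begin{theorem}\label{thm:main}
For $(u_n,\rho_n,\mu_n),(u,\rho,\mu)\in\D$ the following are equivalent:
\begin{enumerate}
\item[(i)] $L(u_n,\rho_n,\mu_n)\to L(u,\rho,\mu)$ in $E$;
\item[(ii)] $(u_n,\rho_n,\mu_n)\to(u,\rho,\mu)$ in $\D$;
\item[(iii)] the conditions \eqref{eq:A} hold.
\end{enumerate}
Furthermore, if $X_n,X\in\F$ and $X_n\to X$ in $E$, then $M(X_n)\to M(X)$ in
$\D$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:L} and Theorems~\ref{thm:LE} and \ref{thm:EL} show that (i)
and (iii) are equivalent. If they hold, then \eqref{eq:Bu} follows from
Remark~\ref{rem:Bu}, and \eqref{eq:Bint} from \eqref{eq:parts}. This gives
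(ii), which in turn contains (iii). For the last assertion, combine
Theorem~\ref{thm:LE} with the implication from (iii) to (ii).
\end{proof}

\begin{remark}
It is essential that the limit belongs to $\D$, for this is what gives
$\norm{W}_{L^2}^2=\mu(\R)$ and so excludes oscillations. Take
$u_n=n^{-1}\sin(nx)$ on $[0,2\pi]$ and $u_n=0$ elsewhere, with $\rho_n=0$ and
$\mu_n=u_{n,x}^2\,dx$. Then \eqref{eq:A} holds with $u=\rho=0$ and
$\mu=\frac12\mathbf 1_{[0,2\pi]}\,dx$, but this triple is not in $\D$. Here
$U_n\to0$ uniformly, whereas $\norm{U_{n,\xi}}_{L^2}$ is a positive constant
by \eqref{eq:parts}. Thus $X_n$ has no limit in $E$.
\end{remark}

\section{Approximation by smooth data with positive density}\label{sec:approx}

Since (iii) suffices, the approximating sequence of \cite{GGH} can be handled
entirely in Eulerian coordinates. Let $\phi\in C_c^\infty$ be nonnegative
with $\int\phi\,dx=1$, and put $\phi_n(x)=n\phi(nx)$. The following theorem
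contains \cite[Thms.~2.2 and 3.4]{GGH}, where $\phi_n*\mu$ is written as
$\phi_n'*F$.

\begin{theorem}\label{thm:approx}
For $(u,0,\mu)\in\D$, define
\begin{equation}\label{eq:moll}
\begin{gathered}
 u_n=\phi_n*u,\qquad
 \rho_n=\Bigl(\frac1{n^2}+\phi_n*\mu-u_{n,x}^2\Bigr)^{1/2}
       =\frac1n+\bar\rho_n,\\
 \mu_n=(u_{n,x}^2+\bar\rho_n^2)\,dx .
\end{gathered}
\end{equation}
Then $(u_n,\rho_n,\mu_n)\in\D$, the functions $u_n$ and $\rho_n$ are smooth,
and $\rho_n\ge1/n$. Moreover, $u_n\to u$ in $H^1$,
$(u_n,\rho_n,\mu_n)\to(u,0,\mu)$ in $\D$, and
$L(u_n,\rho_n,\mu_n)\to L(u,0,\mu)$ in $E$.
\end{theorem}

\begin{proof}
Clearly $u_n$ is smooth, $u_n\to u$ in $H^1$, and $k_n=1/n\to0$. By
Theorem~\ref{thm:main}, it remains to show that the triples are well defined
and to check the rest of \eqref{eq:A}.

\step{Step 1. The triples belong to $\D$.}
Since $\mu\ge u_x^2\,dx$, Jensen's inequality gives
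\begin{equation*}
 \sigma_n:=\phi_n*\mu-u_{n,x}^2\ge\phi_n*(u_x^2)-(\phi_n*u_x)^2\ge0 .
\end{equation*}
Hence $\rho_n$ is smooth, $\bar\rho_n\ge0$, and
$\bar\rho_n^2+\frac2n\bar\rho_n=\sigma_n$. It follows that
\begin{equation}\label{eq:mun}
 \mu_n=\Bigl(\phi_n*\mu-\frac2n\bar\rho_n\Bigr)dx,\qquad
 \norm{\bar\rho_n}_{L^2}^2\le\mu_n(\R)\le\mu(\R).
\end{equation}

\step{Step 2. Convergence of the measures.}
By \eqref{eq:mun}, $\frac2n\bar\rho_n\to0$ in $L^2$, and therefore
$\int\psi\,d\mu_n\to\int\psi\,d\mu$ for all $\psi\in C_c$. This implies
$\liminf\mu_n(\R)\ge\mu(\R)$. With \eqref{eq:mun} we get
$\mu_n(\R)\to\mu(\R)$, and \eqref{eq:Amu} follows.

\step{Step 3. Weak convergence of $\bar\rho_n$.}
By the differentiation theorem for functions and measures
\cite[Sect.~3.4]{Fol}, $\phi_n*u_x\to u_x$ almost everywhere, and
$\phi_n*\mu$ converges almost everywhere to the density $u_x^2$ of the
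absolutely continuous part of $\mu$. Thus $\bar\rho_n^2\le\sigma_n\to0$
almost everywhere. As $\bar\rho_n$ is bounded in $L^2$, we conclude that
$\bar\rho_n\rightharpoonup0$.
\end{proof}

\section{Convergence of the data gives convergence of the solutions}
\label{sec:time}

We close with the consequences for the Cauchy problem, namely
\cite[Thms.~6.1 and 6.2]{GGH}. In Lagrangian coordinates, \eqref{eq:2CH}
becomes
\begin{equation}\label{eq:ode}
\begin{gathered}
 \zeta_t=U,\qquad U_t=-Q,\qquad h_t=2\bigl(U^2+\tfrac12k^2-P\bigr)U_\xi,\\
 \bar r_t=-kU_\xi,\qquad k_t=0,
\end{gathered}
\end{equation}
where, with $w=2U^2y_\xi+2k\bar r+h$,
\begin{align*}
 P(\xi)&=\frac14\int_\R\exp(-\abs{y(\xi)-y(\eta)})\,w(\eta)\,d\eta
         +\frac12k^2,\\
 Q(\xi)&=-\frac14\int_\R\sign(\xi-\eta)\exp(-\abs{y(\xi)-y(\eta)})\,
         w(\eta)\,d\eta .
\end{align*}
We take two results on this system from \cite{GHR}, as is also done in
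\cite{GGH}.

The first is well-posedness \cite[Thm.~3.6 and Lem.~4.4]{GHR}. For each
$X\in\F$, the system \eqref{eq:ode} has a unique solution $t\mapsto S_tX$ in
$C^1([0,\infty);E)$ starting from $X$, and each $S_t$ maps $\F$ to $\F$ and
is Lipschitz continuous on $E$-bounded subsets of $\F$. The weak conservative
solution with data $(u_0,\rho_0,\mu_0)\in\D$ is, by definition,
\begin{equation*}
 (u,\rho,\mu)(t)=M\bigl(S_tL(u_0,\rho_0,\mu_0)\bigr).
\end{equation*}

The second is regularity \cite[Thm.~6.1 and Cor.~6.2]{GHR}. If $u_0$ and
$\rho_0$ are smooth, $\mu_0$ is absolutely continuous, and $\inf\rho_0>0$,
then $u,\rho\in C^\infty([0,\infty)\times\R)$ and $\mu(t)$ is absolutely
continuous for all $t\ge0$.

\begin{theorem}\label{thm:time}
Let $(u_{n,0},\rho_{n,0},\mu_{n,0})$ and $(u_0,\rho_0,\mu_0)$ be elements of
$\D$ that satisfy \eqref{eq:A}. Then the corresponding weak conservative
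solutions satisfy $(u_n,\rho_n,\mu_n)(t)\to(u,\rho,\mu)(t)$ in $\D$ for every
$t\ge0$.
\end{theorem}

\begin{proof}
The Lagrangian data converge in $E$ by Theorem~\ref{thm:EL}, hence so do
their images under $S_t$. Now apply the last assertion of
Theorem~\ref{thm:main}, which holds on all of $\F$ and so requires no
relabeling.
\end{proof}

\begin{theorem}\label{thm:smooth}
Let $(u_0,0,\mu_0)\in\D$, and let $(u_n,\rho_n,\mu_n)(t)$ be the weak
conservative solutions whose data are obtained from $(u_0,0,\mu_0)$ by
\eqref{eq:moll}. Then $u_n,\rho_n\in C^\infty([0,\infty)\times\R)$ and
$\mu_n(t)$ is absolutely continuous for all $t\ge0$, so that no wave breaking
occurs. For every $t\ge0$, the triples $(u_n,\rho_n,\mu_n)(t)$ converge in
$\D$ to $(u(t),0,\mu(t))$, the conservative solution of the CH equation with
data $(u_0,\mu_0)$.
\end{theorem}

\begin{proof}
The approximating data are smooth, with absolutely continuous energy measure
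and density at least $1/n$, so the regularity result applies. Convergence
follows from Theorems~\ref{thm:approx} and \ref{thm:time}. The limit has
vanishing density, because \eqref{eq:ode} preserves $k=0$ and $\bar r=0$.
\end{proof}

\end{document}
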